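\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ZP}{{\mathbb Z}_+}
\newcommand{\Exp}{{\mathbb E}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\mathrm e}}
\newcommand{\ud}{\,{\mathrm d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\aB}{\textup{(B$_p$)}}
\newcommand{\aQ}{\textup{(Q$_\infty$)}}
\newcommand{\aL}{\textup{(L)}}
\newcommand{\aV}{\textup{(V)}}
\newcommand{\aU}{\textup{(U)}}
\newcommand{\aH}{\textup{(H$_\infty$)}}

\title{A local limit theorem and an exact recurrence test\\ for non-homogeneous random walks on a half strip}
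\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Markov chains $(X_n,\eta_n)$ on $\ZP\times S$, with $S$ finite, in the Lamperti regime studied by Georgiou and Wade. We replace their recurrence classification by necessary and sufficient series tests, valid whenever the increment parameters have summable oscillation over dyadic scales. We strengthen their weak limit theorem to an invariance principle, needing $p>2$ moments rather than $p>4$. Under a uniform irreducibility condition we then prove a local limit theorem, which gives the exact asymptotics of the $n$-step transition probabilities uniformly over all initial and terminal states within $O(\sqrt n)$ of the origin. It allows unbounded jumps, covers transient as well as null-recurrent chains, and needs no rates of convergence; its moment exponent cannot be lowered. Even for $S$ a singleton, such results appear to have been known only for nearest-neighbour walks.
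\end{abstract}

\section{Introduction}

In many stochastic models the quantity of interest is steered by an internal state. For instance:
\begin{itemize}
\item the length of a queue responds to the operating mode of the server;
\item a population or a price responds to the current state of its environment;
\item the position of a persistent particle responds to its direction of travel.
\end{itemize}
If the quantity $X_n$ is a non-negative integer and the internal state $\eta_n$ lies in a finite set $S$, the pair is naturally modelled as a Markov chain on the half strip $\ZP\times S$.

Georgiou and Wade \cite{gw} studied the near-critical case, in which the drift of $X_n$ at $x$ is of order $1/x$ and $\eta_n$ is only asymptotically Markov. Extending work of Lamperti \cite{lamp1,lamp2,lamp3} on $\ZP$, they showed that one parameter $\alpha$ governs the behaviour. The chain is transient for $\alpha>1$, null-recurrent for $0<\alpha<1$ and positive-recurrent for $\alpha<0$, and for $\alpha>0$ the variable $X_n^2/n$ has a gamma limit of shape $\alpha$. They settled the critical values $\alpha\in\{0,1\}$ when the increment parameters converge at a power rate. The classification has since been extended to lines with non-zero drifts that cancel on average \cite{lw} and, away from the critical values, to compact $S$ \cite{cmw}.

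These results do not give the probability of being at a specified state at time $n$. That problem is difficult already on $\ZP$. Alexander \cite{alexander} solved it for recurrent nearest-neighbour walks. Lo, Menshikov and Wade \cite[Remarks 3.2]{lmw} report knowing of no local limit theorem for other increments. They raise the question of proving $\Pr[X_n=0]=n^{-\alpha+o(1)}$ in the transient case, and that of treating unbounded jumps and half strips. Our main result gives exact asymptotics in this generality. We also give exact criteria for recurrence and positive-recurrence at the critical values.

As an example, take a queue which, at length $x\geq1$ with the server in mode $i$, grows by one with probability $\frac12+\frac{c_i}{2x}+O(x^{-2})$ and otherwise shrinks by one. The mode is updated by one stochastic matrix at arrivals and by another at departures. We will see that the probability that the queue is empty at time $n$ is, parity permitting, asymptotic to a constant times $n^{-\bar c-1/2}$. Here $\bar c$ is an average of the $c_i$, and the result holds for all $\bar c>-\frac12$, on both sides of the recurrence phase transition.

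\section{Model and main results}
\label{sec:model}

Let $\xi_n=(X_n,\eta_n)$ be an irreducible Markov chain on $\Sigma=\ZP\times S$ with transition matrix $P$. We write $z=(x,i)$ and $w=(y,k)$ for states, and $\Pr_z$, $\Exp_z$ for the chain started at $z$. Set $q_x(i,j)=\Pr_{x,i}[\eta_1=j]$. Our first two assumptions are those of \cite{gw}.
\begin{description}
\item[\aB] $\sup_z\Exp_z|X_1-X_0|^p<\infty$.
\item[\aQ] As $x\to\infty$, $q_x$ converges to an irreducible stochastic matrix $q$.
\end{description}
Let $\pi$ be the stationary distribution of $q$. Following \cite{lw}, we allow the lines to be translated before imposing Lamperti's conditions. Given constants $a_i\geq1$, define the \emph{height} $|z|=x+a_i$, and put
\[ Y_n=|\xi_n|,\quad \Delta=Y_1-Y_0,\quad c_i(x)=x\,\Exp_{x,i}[\Delta],\quad s_i^2(x)=\Exp_{x,i}[\Delta^2]. \]
\begin{description}
\item[\aL] For some choice of the $a_i$, the limits $c_i=\lim_{x\to\infty}c_i(x)$ and $s_i^2=\lim_{x\to\infty}s_i^2(x)$ exist in $\R$, and $\sigma^2:=\sum_i\pi(i)s_i^2>0$.
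\end{description}
With all $a_i$ equal, this is condition (M$_{\rm L}$) of \cite{gw}. General $a_i$ cover the generalized Lamperti drifts of \cite{lw} with non-zero effective variance. We set
\[ \alpha=\frac12+\frac1{\sigma^2}\sum_{i\in S}\pi(i)c_i,\qquad \theta=2\sigma^2 . \]
For large $x$, say $x\geq x_*$, the matrix $q_x$ is irreducible, with stationary distribution $\pi_x$. Define $\sigma^2(x)>0$ and $\alpha(x)$ for such $x$ by the same formulae, using $\pi_x$, $c_i(x)$ and $s_i^2(x)$. For $x<x_*$ put $\sigma^2(x)=\sigma^2$ and $\alpha(x)=\alpha$. The function
\[ W(r)=\exp\sum_{1\leq x\leq r}\frac{2\alpha(x)}{x} \]
is regularly varying with index $2\alpha$. For an interval $I$, let $\osc I$ be the largest of the oscillations, over integers $x\in I$, of the functions $q_x(i,j)$, $c_i(x)$ and $s_i^2(x)$. Some results use the following condition.
\begin{description}
\item[\aV] $\sum_{l\geq0}\osc[2^l,2^{l+1}]<\infty$.
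\end{description}
This holds if each of these functions is the sum of a bounded monotone function and an error $O(\log^{-1-\eps}x)$. In particular it holds under the power-rate conditions of \cite{gw,lw}, and in that case $W(r)\sim Cr^{2\alpha}$. Thus our first result contains Theorem 2.5 of \cite{gw} in its exhaustive form.

\begin{theorem}\label{thm:class}
Suppose that \aB{} holds for some $p>2$, and that \aQ, \aL{} and \aV{} hold. Then
\begin{itemize}
\item the chain is recurrent if and only if $\sum_{r\geq1} r/W(r)=\infty$;
\item the chain is positive-recurrent if and only if $\sum_{r\geq1} W(r)/r<\infty$.
\end{itemize}
\end{theorem}

For $\alpha>0$, let $B_t$ be $\sigma$ times a Bessel process of dimension $2\alpha$. With respect to $\mu(\mathrm du)=2\alpha u^{2\alpha-1}\ud u$ on $[0,\infty)$, its transition density is (see \cite[\S XI.1]{ry})
\[ \Phi_t(u,v)=\frac{\re^{-(u^2+v^2)/\theta t}}{\alpha(\theta t)^\alpha}\sum_{l\geq0}\frac{(uv/\theta t)^{2l}}{l!\,\Gamma(l+\alpha)} . \]
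Put $F_{\alpha,\theta}(x)=\int_0^x\Phi_1(0,v)\mu(\mathrm dv)$. This is the limit law in Theorem 2.6 of \cite{gw}, which assumed $p>4$.

\begin{theorem}\label{thm:weak}
Suppose that \aB{} holds for some $p>2$, that \aQ{} and \aL{} hold, and that $\alpha>0$. If $|z_n|/\sqrt n\to u\in[0,\infty)$, then under $\Pr_{z_n}$ the process $(n^{-1/2}X_{\lfloor nt\rfloor})_{t\geq0}$ converges weakly to $B$ started at $u$. If $q$ is aperiodic, then for all $z$, $k$ and $x\geq0$,
\[ \lim_{n\to\infty}\Pr_z[n^{-1/2}X_n\leq x,\ \eta_n=k]=\pi(k)F_{\alpha,\theta}(x). \]
\end{theorem}

Local results must take account of periodicity. Let $d$ be the period of the chain; by a \emph{class} we mean one of its $d$ cyclic classes. Call $(n,z,w)$ \emph{admissible} if $w$ is in the class that the chain started at $z$ occupies at time $n$. We assume that irreducibility holds uniformly along the strip.
\begin{description}
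\item[\aU] For each $K$ there exist $\ell\geq1$ and $\eps_0>0$ such that $P^\ell(z,w)\geq\eps_0$ whenever $z$ and $w$ are in the same class and $\bigl||z|-|w|\bigr|\leq K$.
\end{description}
The next condition is needed only to identify a constant.
\begin{description}
\item[\aH] The limits $\lim_{x\to\infty}P((x,i),(x+h,j))$ exist, and are the transition probabilities of an irreducible translation-invariant chain on $\Z\times S$.
\end{description}
An \emph{invariant measure} is a function $m:\Sigma\to(0,\infty)$ with $mP=m$. We write $M(r)=\sum_{|z|\leq r}m(z)$.

\begin{theorem}\label{thm:measure}
Suppose that \aQ{} and \aL{} hold with $\alpha>0$, and that \aB{} holds for some $p>\max(2,2\alpha)$.
\begin{itemize}
\item[(i)] An invariant measure exists, and for every invariant measure, $M$ is regularly varying with index $2\alpha$.
\item[(ii)] Under \aV, $M(r)\sim CW(r)$ for some $C\in(0,\infty)$.
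\item[(iii)] Under \aU, $m$ is unique up to a constant factor, and $m(w)\asymp M(|w|)/|w|$. If \aH{} also holds, then $m(y,k)\sim2\alpha\pi(k)M(y)/y$ as $y\to\infty$.
\end{itemize}
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:llt}
Suppose that \aQ, \aL{} and \aU{} hold with $\alpha>0$, and that \aB{} holds for some $p>\max(2,2\alpha)$. Then for every $A<\infty$, as $n\to\infty$,
\[ P^n(z,w)=(1+o(1))\,\frac{d\,m(w)}{M(\sqrt n)}\,\Phi_1\Bigl(\frac{|z|}{\sqrt n},\frac{|w|}{\sqrt n}\Bigr), \]
uniformly over admissible $(n,z,w)$ with $|z|,|w|\leq A\sqrt n$.
\end{theorem}

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm:llt}, fix $z$. The first two statements below refer to admissible triples.
\begin{itemize}
\item[(i)] For fixed $w$, $\displaystyle P^n(z,w)\sim\frac{d\,m(w)}{\Gamma(\alpha+1)M(\sqrt{\theta n})}=n^{-\alpha+o(1)}$.
\item[(ii)] Under \aH, uniformly for $y/\sqrt n$ in compact subsets of $(0,\infty)$,
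\[ \Pr_z[X_n=y,\ \eta_n=k]\sim d\,\pi(k)\,n^{-1/2}F'_{\alpha,\theta}(y/\sqrt n). \]
\item[(iii)] If the chain is transient and $\beta>0$, then the time of the last visit to $z$ has a finite $\beta$th moment if and only if $\sum_n n^\beta/M(\sqrt n)<\infty$. In particular, the moment is finite for $\beta<\alpha-1$ and infinite for $\beta>\alpha-1$.
\end{itemize}
\end{corollary}

\begin{remarks}
(i) For $\alpha\leq1$, the moment condition in Theorem \ref{thm:llt} is just $p>2$. For $\alpha>1$, the exponent $2\alpha$ cannot be lowered. Indeed, take $2<p<2\alpha$ and a lazy nearest-neighbour walk on $\ZP$ with parameter $\alpha$, and modify it to jump from each large $x$ to $0$ with probability $x^{-p}$. Then \aB, \aL{} and \aU{} hold with the same $\alpha$. However, Theorem \ref{thm:weak} at time $n-1$ gives $\Pr_0[X_n=0]\geq cn^{-p/2}$, so Corollary \ref{cor}(i) fails.

(ii) Condition \aU{} cannot be omitted. Consider a transient walk on $\ZP$ whose steps are $\pm1$, except that it may pause at $0$. It is aperiodic. Started far from $0$, it preserves the parity of $X_n+n$ for ever with probability at least $3/4$. But the conclusion of Theorem \ref{thm:llt} with $d=1$ would force the total variation distance between the laws of $X_n$ and $X_{n+1}$ to tend to $0$.

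(iii) We do not treat local limits for $\alpha\leq0$.
\end{remarks}

Section \ref{sec:examples} gives examples and discusses earlier work. Section \ref{sec:analysis} develops the estimates, and Section \ref{sec:proofs} deduces the theorems. A coupling lemma is proved in the appendix.

We close this section with a word on the method. The chain is in general neither reversible nor skip-free, so the tools used for nearest-neighbour walks are unavailable. We study $P^n(z,w)/m(w)$ as a function of the \emph{initial} state and of time. A coupling shows that this function varies slowly on the diffusive scale, and a Green function estimate shows that it is $O(1/M(\sqrt n))$. Its scaling limit is then identified from the invariance principle. Dividing by $m(w)$ absorbs all the microscopic dependence on $w$, which is why a single argument handles both fixed $w$ and $|w|$ of order $\sqrt n$.

\section{Examples and remarks on the literature}
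\label{sec:examples}

\subsection{Earlier work}

When $S$ is a singleton much of the non-local theory is known. Menshikov, Asymont and Iasnogorodskii \cite{mai} refined Lamperti's criteria by iterated logarithms. The monograph of Denisov, Korshunov and Wachtel \cite{dkw} gives finer criteria, gamma and Bessel limits, and asymptotics for invariant and renewal measures; see also \cite{bk} for scaling limits. For that case Theorems \ref{thm:class}--\ref{thm:measure} overlap substantially with \cite{dkw}, and their main novelty is the extension to the strip.

Theorem \ref{thm:llt} appears to be new also for $S$ a singleton. Its closest predecessor is \cite{alexander}, which followed \cite{rosenkrantz} and treats recurrent walks with steps $\pm1$; that paper also covers $\alpha\leq0$ and first-return times. The threshold $\alpha-1$ in Corollary \ref{cor}(iii) was found in \cite[Theorem 3.1]{lmw}, for $S$ a singleton, bounded jumps, and errors $o(1/\log x)$ in \aL. The uniform irreducibility condition used there is somewhat weaker than \aU, as it does not constrain periodicity. Local limit theorems in other non-homogeneous settings are given in \cite{dg} for walks on a strip with a Brownian limit, where the invariant measure also appears as a prefactor, and in \cite{epw} for oscillating walks.

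Several of our tools are borrowed. Correcting a Lyapunov function by the solution of a Poisson equation on $S$ is the method of \cite{lw}. Building such functions from the ratio of drift to variance is done systematically in \cite{dkw}. Passing from weak to local convergence by equicontinuity is familiar for reversible walks \cite{ch}, and normalizing by an invariant density is standard for non-divergence form equations \cite{bauman}. Our construction of $m$ in the transient case is that of Harris \cite{harris}, and the use of a concave function of the distance in a coupling is classical (see e.g.\ \cite{lr}).

\subsection{Modulated queue}

Consider the queue from the introduction, a version of the one in \cite{gw}. Suppose that an empty queue always grows, that all other up and down probabilities lie in $(0,1)$, and that the two mode-updating matrices have positive entries. Let $\pi$ be stationary for the average of these matrices, and set $\bar c=\sum_i\pi(i)c_i$. All our conditions hold, with $d=2$, $\theta=2$, $\alpha=\bar c+\frac12$ and $W(r)\sim Cr^{2\alpha}$. So for $\bar c>-\frac12$, subject to the parity constraint,
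\[ \Pr_z[X_n=0]\sim C'n^{-\bar c-1/2},\qquad \Pr_z[X_n=y,\ \eta_n=k]\sim\frac{2\pi(k)}{\sqrt n}F'_{\bar c+1/2,\,2}\Bigl(\frac y{\sqrt n}\Bigr), \]
where the second relation holds for $y\asymp\sqrt n$.

\subsection{Slowly varying modulation}

Let $S=\{1,2\}$ and let $X_n$ have steps $\pm1$. For large $x$, let the drift be $1/x$ on line $1$ and $0$ on line $2$. Independently of the step, let the next line be $1$ with probability $\frac12+b/\log x$. For small $x$, give positive probability to every possible step and line. The limiting parameters do not depend on $b$, and for $b\neq0$ the criteria of \cite{gw,lw,cmw} give no conclusion. Here $\alpha(x)=1+b/\log x$, so $W(r)\asymp r^2(\log r)^{2b}$. Hence the chain is recurrent if and only if $b\leq\frac12$, and $P^{2n}(z,z)\sim Cn^{-1}(\log n)^{-2b}$. If the drift on line $1$ is $-1/x$ instead, then $\alpha(x)=-b/\log x$, and the chain is positive-recurrent if and only if $b>\frac12$.

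\section{Analysis via test functions and Green functions}
\label{sec:analysis}

\subsection{Overview}

Throughout, \aQ, \aL{} and \aB{} with $p>2$ are in force. Thus $\sup_z\Exp_z|\Delta|^p<\infty$ and $|\Exp_z\Delta|\leq C/|z|$. The letters $c,C$ denote positive constants that may change from line to line. We use standard properties of regular variation, for which see \cite[Chapter 1]{bgt}.

We first expand the action of $P$ on smooth functions of the height. This leads to the invariance principle and to the growth of invariant measures. We then use \aU{} to bound hitting probabilities, Green functions and transition probabilities, in that order. The following displacement bound is used at every stage.

\begin{lemma}\label{lem:disp}
For all $z$, $t>0$ and $r>0$, we have $\Pr_z[\max_{j\leq t}|Y_j-Y_0|\geq r]\leq Ct^{p/2}r^{-p}$. Consequently, if $\tau$ is the first $j$ with $|Y_j-Y_0|\geq r$, then $\Exp_z\re^{-\tau/R^2}\leq C(R/r)^p$ for all $R>0$.
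\end{lemma}
\begin{proof}
We may assume that $t\geq1$ and $r^2\geq C_1t$, with $C_1$ large. Let $N_j$ be the martingale in the Doob decomposition of $Y_j-Y_0$. By Burkholder's inequality, $\max_{j\leq t}|N_j|<r/8$ outside an event of probability $Ct^{p/2}r^{-p}$. Suppose that this bound on $N$ holds.

If $Y_j\geq Y_0+r$ for some $j\leq t$, consider the last earlier time at which $Y\leq Y_0+r/2$. The drift is at most $C$ at that time, and at most $C/r$ from then until $j$. So $r/2\leq r/4+C+Ct/r$. If $Y_j\leq Y_0-r$ for some $j\leq t$, then $Y_0>r$, and stopping when first $Y\leq Y_0-r/2$ gives $r/2\leq r/8+Ct/r$. Both inequalities are false for large $C_1$.

The second claim follows from $\Exp_z\re^{-\tau/R^2}=\int_0^\infty\re^{-s}\Pr_z[\tau\leq sR^2]\ud s$.
\end{proof}

\subsection{Corrected test functions}

For $x\geq x_*$, let $b(x),e(x)\in\R^S$ be the solutions with $\pi_x$-mean zero of
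\begin{equation}\label{eq:poisson}
[(I-q_x)b(x)]_i=c_i(x)-\sum_j\pi_x(j)c_j(x),\qquad [(I-q_x)e(x)]_i=\tfrac12\bigl(s_i^2(x)-\sigma^2(x)\bigr).
\end{equation}
Set $b(x)=e(x)=0$ for $x<x_*$. We take $x_*$ so large that, for $x\geq x_*$, the quantities $b(x)$, $e(x)$, $\alpha(x)$ and $\sigma^2(x)$ are bounded Lipschitz functions of $(q_x,c_\cdot(x),s^2_\cdot(x))$. For $f\in C^2[1,\infty)$ define
\begin{gather*}
\tilde f(z)=f(|z|)+b_i(x)\frac{f'(|z|)}{|z|}+e_i(x)f''(|z|),\\
L_xf(u)=\frac{\sigma^2(x)}2\Bigl(f''(u)+(2\alpha(x)-1)\frac{f'(u)}u\Bigr).
\end{gather*}
Let $L$ be the operator $L_x$ with $\sigma^2,\alpha$ in place of $\sigma^2(x),\alpha(x)$. Fix $0<\delta_0<\min(1,p-2)$, and put $\omega(x)=(1+x)^{-\delta_0}+\osc[x/2,2x]$. Note that $\omega(x)\to0$.

\begin{lemma}\label{lem:expand}
Let $z=(x,i)$, $u=|z|$ and $r\geq u/2$. Suppose that on $[u-r,u+r]\cap[1,\infty)$ the functions $f'(v)/v$ and $f''(v)$ are bounded in modulus by $\Lambda$, and are Lipschitz with constant $\Lambda/r$. Then, with $C$ independent of $f$, $z$ and $r$,
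\[ |P\tilde f(z)-\tilde f(z)-L_xf(u)|\leq C\Lambda\omega(x)+\Exp_z\bigl[|\tilde f(\xi_1)-f(u)|;\,|\Delta|>r\bigr]. \]
\end{lemma}
\begin{proof}
On $\{|\Delta|\leq r\}$, Taylor's formula shows that $\tilde f(\xi_1)-f(u)$ equals
\begin{equation}\label{eq:taylor}
f'(u)\Delta+\tfrac12f''(u)\Delta^2+b_{\eta_1}(x)f'(u)/u+e_{\eta_1}(x)f''(u),
\end{equation}
with an error at most $C\Lambda(|\Delta|^3/r+|\Delta|/r+\omega(x)+\1\{X_1\notin[x/2,2x]\})$. Since $|\Delta|/r\leq(|\Delta|/r)^{\delta_0}$ on this event, the error has expectation $O(\Lambda\omega(x))$. Since $|f'(u)|\leq2\Lambda r$, the expectation of \eqref{eq:taylor} over $\{|\Delta|>r\}$ is $O(\Lambda r^{2-p})$. Finally, take the full expectation of \eqref{eq:taylor} and subtract $\tilde f(z)-f(u)$. For $x\geq x_*$ the result is $L_xf(u)+O(\Lambda/x)$, by \eqref{eq:poisson}. For $x<x_*$ all these terms are $O(\Lambda)$, and $\omega(x)\geq c$.
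\end{proof}

For an even smooth function $F$ on $\R$ and $R\geq1$, let $F_R=\tilde f$, where $f(v)=F(v/R)$.

\begin{lemma}\label{lem:scaled}
Let $2<\kappa<p$, and suppose that $|F^{(l)}(u)|\leq C(1+|u|)^{2-\kappa-l}$ for $0\leq l\leq3$. Then, with $u=|z|/R$, we have $F_R(z)=F(u)+O(R^{-2}(1+u)^{-\kappa})$, and
\[ |R^2(PF_R-F_R)(z)-L_xF(u)|\leq C(\omega(x)+R^{2-p})(1+u)^{-\kappa}. \]
\end{lemma}
\begin{proof}
As $F$ is even, $F'(s)/s=\int_0^1F''(st)\ud t$ is bounded and Lipschitz near $0$. So Lemma \ref{lem:expand} applies with $r=(|z|+R)/2$ and $\Lambda=CR^{-2}(1+u)^{-\kappa}$. The functions $F_R$ are uniformly bounded, so the last term in that lemma is $O(r^{-p})$.
\end{proof}

\subsection{Diffusion limit}

\begin{lemma}\label{lem:null}
If $\alpha>0$, then the chain is not positive-recurrent.
\end{lemma}
\begin{proof}
Take $f(u)=u^2$. By Lemma \ref{lem:expand}, $P\tilde f(z)-\tilde f(z)\to2\alpha\sigma^2$ as $|z|\to\infty$. So for large $K$ the function $g=(\tilde f-K)^+$ satisfies $Pg-g\geq\alpha\sigma^2\1\{\tilde f>K\}$ everywhere. Under positive-recurrence this gives $\Exp_zY_n^2\geq cn$ for large $n$. But positive-recurrence also gives $Y_n^2/n\to0$ in probability, and $Y_n^2/n$ is uniformly integrable by Lemma \ref{lem:disp}. This is a contradiction.
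\end{proof}

\begin{lemma}\label{lem:fclt}
Let $\alpha>0$. Along any sequence with $R\to\infty$ and $|\xi_0|/R\to u$, the process $(Y_{\lfloor R^2t\rfloor}/R)_{t\geq0}$ converges weakly to $B$ started at $u$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:disp}, the rescaled process moves by $\eps$ in a given time interval of length $\delta$ with probability $O(\delta^{p/2}\eps^{-p})$. As $p/2>1$, the processes are tight, with continuous limit points. By Lemma \ref{lem:null}, for each $w$,
\[ \sup_z\frac1n\sum_{j<n}P^j(z,w)\leq\frac1n\sum_{j<n}P^j(w,w)\to0 . \]
Let $F\in C_c^\infty(\R)$ be even. Then $F_R(\xi_n)-\sum_{j<n}(PF_R-F_R)(\xi_j)$ is a martingale. By Lemma \ref{lem:scaled} and the last display, replacing its summands by $R^{-2}LF(Y_j/R)$ for $n\leq tR^2$ causes an error that tends to $0$ in $L^1$. So for any limit point $Z$, the process $F(Z_t)-\int_0^tLF(Z_s)\ud s$ is a martingale. Taking $F(u)=g(u^2)$, we see that $Z^2$ solves the martingale problem for the operator $g\mapsto2\sigma^2(vg''(v)+\alpha g'(v))$. This is the martingale problem of the squared Bessel equation, whose solution is unique in law \cite[\S XI.1]{ry}.
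\end{proof}

\subsection{Invariant measures}

For the rest of Section \ref{sec:analysis}, assume that $\alpha>0$ and $p>\max(2,2\alpha)$. Fix
\[ \max(2,2\alpha)<\kappa<p,\qquad \gamma=\kappa-2,\qquad \Psi(u)=(1+u^2)^{-\gamma/2}. \]
As $u\to\infty$, we have $u^\kappa L\Psi(u)\to\sigma^2\gamma(\kappa-2\alpha)/2>0$. So by Lemma \ref{lem:scaled} there are $u_0\geq1$ and $R_0\geq1+\max_ia_i$ such that, for $R\geq R_0$ and $u=|z|/R$,
\begin{equation}\label{eq:sub}
\tfrac12\Psi(u)\leq\Psi_R(z)\leq2\Psi(u),\qquad
R^2(P\Psi_R-\Psi_R)(z)\geq\begin{cases}cu^{-\kappa}&\text{if }u\geq u_0,\\-C&\text{if }u<u_0.\end{cases}
\end{equation}
Put $R_1=u_0R_0$.

\begin{lemma}\label{lem:potter}
There is a constant $C$ such that, for every $m:\Sigma\to[0,\infty)$ with $mP\leq m$ and every $R\geq R_1$,
\[ \sum_zm(z)(1+|z|/R)^{-\kappa}\leq CM(R). \]
\end{lemma}
\begin{proof}
Let $r=R/u_0$ and $t>0$. The function $g=(\Psi_r-t)^+$ has finite support, so $\sum_zm(z)(Pg-g)(z)\leq0$. Also $Pg-g\geq(P\Psi_r-\Psi_r)\1\{\Psi_r>t\}$. Apply \eqref{eq:sub} and let $t\downarrow0$.
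\end{proof}

\begin{lemma}\label{lem:rv}
An invariant measure exists. For any invariant measure, as $R\to\infty$,
\[ \frac1{M(R)}\sum_{z=(x,i)}m(z)\,\delta_{(|z|/R,\,i)}\to\mu\otimes\pi\quad\text{vaguely on }[0,\infty)\times S. \]
In particular, $M$ is regularly varying with index $2\alpha$.
\end{lemma}
\begin{proof}
Existence is classical in the recurrent case. In the transient case, let $G=\sum_nP^n$, fix a state $o$, take $|z_j|\to\infty$, and put $m_j=G(z_j,\cdot)/G(z_j,o)$. Then $m_jP\leq m_j$, with equality except at $z_j$. Since $m_j(z)P^l(z,o)\leq1$ for all $l$, a subsequence converges pointwise to some $m$ with $m(o)=1$. For fixed $w$ we have $P(z,w)\leq C_w|z|^{-p}$, and Lemma \ref{lem:potter} gives $\sup_j\sum_zm_j(z)|z|^{-\kappa}<\infty$. As $\kappa<p$, we may pass to the limit to get $mP=m$. Irreducibility gives $m>0$.

Now let $m$ be any invariant measure. Then $M(\infty)=\infty$ by Lemma \ref{lem:null}, and
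\begin{equation}\label{eq:flux}
\sum_zm(z)(Pg-g)(z)=0\quad\text{for all finitely supported }g.
\end{equation}
From Lemma \ref{lem:potter} and $M(\infty)=\infty$, we have
\begin{equation}\label{eq:negl}
\sum_zm(z)\eps(x)(1+|z|/R)^{-\kappa}=o(M(R))\quad\text{whenever }\eps(x)\to0.
\end{equation}
Lemma \ref{lem:potter} also shows that the rescaled measures are vaguely precompact. Let $(\nu_i)_{i\in S}$ be a limit point, and put $\nu=\sum_i\nu_i$. Taking $g=F_R$ in \eqref{eq:flux}, and using Lemma \ref{lem:scaled} and \eqref{eq:negl}, we get $\int LF\ud\nu=0$ for all even $F\in C_c^\infty(\R)$.

Let $\phi\in C_c^\infty(\R)$ be even, with $\int\phi\ud\mu=0$. The function $2\sigma^{-2}u\int_0^1\phi(us)s^{2\alpha-1}\ud s$ is smooth, odd and compactly supported. It is therefore the derivative of an even $F\in C_c^\infty(\R)$, and $LF=\phi$. Hence $\int\phi\ud\nu=0$, so $\nu$ is a multiple of $\mu$. Since $\nu[0,1)\leq1\leq\nu[0,1]$, we have $\nu=\mu$.

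Finally, for any $\phi\in C_c^\infty(\R)$, take $g(z)=\phi(|z|/R)\1\{i=j\}$. Then
\[ Pg(z)=\phi(|z|/R)q_x(i,j)+O\bigl(R^{-1}(1+|z|/R)^{-\kappa}\bigr). \]
So \eqref{eq:flux} gives $\nu_j=\sum_i\nu_iq(i,j)$, whence $\nu_j=\pi(j)\mu$.
\end{proof}

\subsection{Coupling and hitting estimates}

From here to the end of Section \ref{sec:analysis} we also assume \aU. The states $\xi_0,\dots,\xi_{d-1}$ lie in distinct classes, and by Lemma \ref{lem:disp} they stay within a fixed distance of $\xi_0$ with probability at least $1/2$. This has two consequences. First, the heights of the states in any one class have bounded gaps. Second, by \aU, for each $K$ there are $\ell$ and $\eps_0>0$ such that, regardless of classes,
\begin{equation}\label{eq:U}
\max_{j\leq\ell}P^j(z,w)\geq\eps_0\quad\text{whenever }\bigl||z|-|w|\bigr|\leq K.
\end{equation}
Let $T_w=\min\{j\geq0:\xi_j=w\}$. The next lemma is proved in Appendix \ref{sec:app}.

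\begin{lemma}\label{lem:meet}
For every $\eps>0$ there are $\rho\in(0,1)$ and $r_0$ with the following property. Let $r\geq r_0$, $|z|,|z'|\geq r$ and $\bigl||z|-|z'|\bigr|\leq\rho r$. Then $\Pr_z[T_{z'}\leq r^2]\geq1-\eps$. If $z$ and $z'$ are in the same class, then independent copies of the chain started at $z$ and $z'$ meet by time $r^2$ with probability at least $1-\eps$.
\end{lemma}

We write $\|\nu-\nu'\|=\sup_E|\nu(E)-\nu'(E)|$ for probability measures $\nu,\nu'$.

\begin{lemma}\label{lem:tv}
For every $\eps>0$ there are $\delta\in(0,1)$ and $n_0$ such that
\[ \|P^n(z,\cdot)-P^{n+l}(z',\cdot)\|\leq\eps \]
whenever $n\geq n_0$, $0\leq l\leq\delta n$, $\bigl||z|-|z'|\bigr|\leq\delta\sqrt n$, and the two measures are carried by the same class.
\end{lemma}
\begin{proof}
It suffices to show that the distance tends to $0$ along any sequence with $n\to\infty$, $l=o(n)$ and $\bigl||z|-|z'|\bigr|=o(\sqrt n)$. By Lemma \ref{lem:disp} and the Markov property at time $l$, we may take $l=0$. We show that independent copies from $z$ and $z'$ meet by time $n$ with probability tending to $1$. If $|z|/\sqrt n$ is bounded away from $0$, this is Lemma \ref{lem:meet} with $r=\min(|z|,|z'|,\sqrt n)$.

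Passing to subsequences, it remains to treat $|z|/\sqrt n\to0$. The rescaled copies then converge to independent copies $B,B'$ started at $0$. Take $\eps>0$ and the corresponding $\rho$ from Lemma \ref{lem:meet}. By scaling, the event $E_t=\{|B_t-B'_t|<\rho(B_t\wedge B'_t)\}$ has a positive probability that does not depend on $t$. By Blumenthal's zero--one law, $E_t$ a.s.\ occurs for arbitrarily small $t$. So for small $r_1>0$, with probability greater than $1-\eps$, there is $t<1/2$ for which $E_t$ occurs and $r_1<B_t\wedge B'_t<1/2$. This condition is open at continuous paths. Hence for large $n$, with probability greater than $1-\eps$, the two chains reach by time $n/2$ a pair of states to which Lemma \ref{lem:meet} applies with $r\leq\sqrt n/2$. They then meet by time $n$ with conditional probability at least $1-\eps$.
\end{proof}

For $R\geq1$ define
\[ h_R(z,w)=\Exp_z\re^{-T_w/R^2},\qquad G_R(z,w)=\sum_{j\geq0}\re^{-j/R^2}P^j(z,w). \]
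Both increase with $R$. By the strong Markov property, $G_R(z,w)=h_R(z,w)G_R(w,w)$ and
\begin{equation}\label{eq:chain}
h_R(z',w)\geq h_R(z',z)h_R(z,w),\qquad G_R(z',w)\geq h_R(z',z)G_R(z,w).
\end{equation}

\begin{lemma}\label{lem:hit}
For each $A\geq1$ there is $c>0$ such that $h_R(z,w)\geq c(|w|/R)^\gamma$ whenever $R\geq1$ and $|z|,|w|\leq AR$.
\end{lemma}
\begin{proof}
We first show that, for each $A\geq1$,
\begin{equation}\label{eq:bulk}
\inf\{h_R(z,w):R\geq1,\ |z|\leq AR,\ R/A\leq|w|\leq AR\}>0 .
\end{equation}
For bounded $R$ this follows from irreducibility. Consider a sequence with $R\to\infty$, $|z|/R\to u$ and $|w|/R\to v>0$. By Lemma \ref{lem:fclt}, $Y_{\lfloor R^2\rfloor}/R$ lies in any given neighbourhood of $v$ with probability bounded away from $0$. If the neighbourhood is small enough, Lemma \ref{lem:meet} shows that $w$ is then hit within $O(R^2)$ further steps with probability at least $1/2$. This proves \eqref{eq:bulk}.

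Now put $r=\max(|w|,R_0)$, so that $|w|\leq r\leq R_0|w|$. Let $0<\eps_2<\eps_1$ be small constants. If $r>\eps_2R$ then \eqref{eq:bulk} suffices, so assume that $r\leq\eps_2R$. Define
\[ g=\bigl(\Psi_r-2\Psi(\eps_1R/r)\bigr)^+ . \]
By \eqref{eq:sub}, $g(z')>0$ implies $|z'|<\eps_1R$. If in addition $|z'|\geq u_0r$, then
\[ (Pg-g)(z')\geq c|z'|^{-2}(|z'|/r)^{-\gamma}\geq c(\eps_1R)^{-2}g(z')\geq(\re^{1/R^2}-1)g(z'), \]
provided $\eps_1$ is small. Thus $\re^{-j/R^2}g(\xi_j)$ is a submartingale, bounded by $2$, up to the first time $\tau$ at which $Y<u_0r$. Choose $z_1$ with $\eps_2R\leq|z_1|\leq2\eps_2R$. If $\eps_2/\eps_1$ is small, then $g(z_1)\geq c(r/R)^\gamma$, and optional stopping gives $\Exp_{z_1}\re^{-\tau/R^2}\geq c(r/R)^\gamma$. By \eqref{eq:bulk} at scale $r$, we have $h_R(\xi_\tau,w)\geq h_r(\xi_\tau,w)\geq c$. So $h_R(z_1,w)\geq c(r/R)^\gamma$. Finally, $h_R(z,z_1)\geq c$ by \eqref{eq:bulk}, and \eqref{eq:chain} completes the proof.
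\end{proof}

\subsection{Bounds on Green functions and transition probabilities}

Fix an invariant measure $m$.

\begin{lemma}\label{lem:green}
For each $A\geq1$ there is $C$ such that, for $R\geq R_1$, $|w|\leq AR$ and all $z$,
\[ G_R(z,w)\leq C\,\frac{R^2m(w)}{M(R)}\,\min\bigl\{(R/|z|)^\gamma,(R/|z|)^p\bigr\}. \]
\end{lemma}
\begin{proof}
Write $\Xi=R^2m(w)/M(R)$. Invariance gives $\sum_{z'}m(z')G_R(z',w)\leq2R^2m(w)$. So some $z'$ with $|z'|\leq R$ has $G_R(z',w)\leq2\Xi$. By \eqref{eq:chain} and Lemma \ref{lem:hit}, for any $A'\geq1$,
\begin{equation}\label{eq:near}
G_R(z,w)\leq C_{A'}\Xi(R/|z|)^\gamma\quad\text{for }|z|\leq A'R.
\end{equation}
In particular, $\sup_zG_R(z,w)=G_R(w,w)\leq C\Xi R^\gamma$.

Let $G^*=\sup_{|z|\geq R}G_R(z,w)$, which is finite. Suppose that $|z|\geq4AR$, and let $\tau$ be the first time at which $Y\leq|z|/2$. The state $w$ is not visited before $\tau$, so $G_R(z,w)=\Exp_z[\re^{-\tau/R^2}G_R(\xi_\tau,w)]$. Lemma \ref{lem:disp} gives $\Exp_z\re^{-\tau/R^2}\leq C(R/|z|)^p$. The event $Y_\tau<|z|/4$ requires a jump larger than $|z|/4$, so $\Exp_z[\re^{-\tau/R^2};Y_\tau<|z|/4]\leq CR^2|z|^{-p}$. Since $2+\gamma<p$, we obtain
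\begin{equation}\label{eq:far}
G_R(z,w)\leq C(R/|z|)^pG^*+CR^{2+\gamma}|z|^{-p}\,\Xi\leq C(R/|z|)^p(G^*+\Xi).
\end{equation}
Choose $A'\geq4A$ so that this last constant satisfies $C(A')^{-p}\leq1/2$. Then \eqref{eq:near} and \eqref{eq:far} give $G^*\leq\max\{C_{A'}\Xi,(G^*+\Xi)/2\}$, so $G^*\leq C\Xi$. The lemma now follows from \eqref{eq:near} and \eqref{eq:far}.
\end{proof}

\begin{lemma}\label{lem:sup}
For each $A\geq1$ there is $C$ such that, for $n\geq R_1^2$, $|w|\leq A\sqrt n$ and $1\leq t\leq n$,
\[ \sup_zP^t(z,w)\leq C\Bigl(\frac nt\Bigr)^{\kappa/2}\frac{m(w)}{M(\sqrt n)} . \]
\end{lemma}
\begin{proof}
Put $R=\sqrt n$ and $P^*_t=\sup_zP^t(z,w)$. Take $\eps=3^{-\kappa/2}/2$, and let $\delta$ be as in Lemma \ref{lem:tv}. Let $t_0\leq t\leq n$, where $t_0$ is a large constant, and set $s=\lceil t/2\rceil$. Given $z$, choose $z'$ in the same class with $\delta\sqrt s/2\leq|z'|-|z|\leq\delta\sqrt s$. For every multiple $l$ of $d$ in $[0,\delta s]$, Lemma \ref{lem:tv} and the Markov property give
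\[ P^t(z,w)\leq P^{t+l}(z',w)+\eps P^*_{\lfloor t/2\rfloor}. \]
Average over $l$, noting that $t+l\leq2n$. Then apply Lemma \ref{lem:green}, using $|z'|\geq c\sqrt t$, to get
\[ P^t(z,w)\leq\frac CtG_R(z',w)+\eps P^*_{\lfloor t/2\rfloor}\leq C\Bigl(\frac nt\Bigr)^{1+\gamma/2}\frac{m(w)}{M(R)}+\eps P^*_{\lfloor t/2\rfloor}. \]
Thus $Q(t)=(t/n)^{\kappa/2}P_t^*M(R)/m(w)$ satisfies $Q(t)\leq C+\frac12Q(\lfloor t/2\rfloor)$ for $t_0\leq t\leq n$. For $t<t_0$, we have $P_t^*\leq1\leq G_R(w,w)\leq Cn^{\kappa/2}m(w)/M(R)$, so $Q(t)\leq C$. By induction, $Q$ is bounded, uniformly in $n$ and $w$.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\subsection{Recurrence classification}

For $l\geq0$, put $\Omega_l=2^{-l\delta_0}+\osc[2^{l-3},2^{l+3}]$. Under \aV, $\sum_l\Omega_l<\infty$.

We use two standard criteria for irreducible chains \cite[Theorems 2.2.1 and 2.2.2]{fmm}. Suppose that $g>0$, and that $Pg\leq g$ outside a finite set. If $g(z)\to\infty$ as $|z|\to\infty$, then the chain is recurrent. If $g(z)\to0$, then it is transient.

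\begin{proof}[Proof of Theorem \ref{thm:class}]
By \cite[Theorem 2.2]{lw} applied to $(Y_n,\eta_n)$, the chain is transient if $\alpha>1$ and positive-recurrent if $\alpha<0$. This agrees with the stated tests, so assume that $0\leq\alpha\leq1$.

For a constant $K$, set $\rho_\pm(2^l)=2\alpha(2^l)-1\pm K\Omega_l$, and interpolate linearly in $\log u$ to define $\rho_\pm(u)$ for $u\geq1$. Let
\[ f_\pm(u)=1+\int_1^u\exp\Bigl(-\int_1^v\rho_\pm(s)\frac{\ud s}s\Bigr)\ud v . \]
By \aV, $f'_\pm(u)\asymp u/W(u)$. With $u=|z|$ we have
\[ L_xf_\pm(u)=\frac{\sigma^2(x)}2\,\frac{f'_\pm(u)}u\,\bigl(2\alpha(x)-1-\rho_\pm(u)\bigr). \]
For large $K$ and then large $x$, we have $\pm(\rho_\pm(u)-2\alpha(x)+1)\geq cK\omega(x)$, with $c$ independent of $K$. Lemma \ref{lem:expand} applies with $r=u/2$ and $\Lambda=Cf'_\pm(u)/u$, where $C$ too is independent of $K$ once $u$ is large. For any small $\eps>0$, the last term in that lemma is $O(u^{2-2\alpha+\eps-p})$. This is $o(\Lambda\omega(x))$, because $\Lambda=u^{-2\alpha+o(1)}$ and $\delta_0<p-2$. So we can fix $K$ such that
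\begin{equation}\label{eq:pm}
P\tilde f_+\leq\tilde f_+,\qquad P\tilde f_-\geq\tilde f_-
\end{equation}
outside a finite set. Changing $\tilde f_\pm$ on a finite set alters $P\tilde f_\pm(z)$ by $O(|z|^{-p})$, which does not affect this conclusion. We may therefore drop the correction terms on any finite set, and in particular assume that $\tilde f_\pm\geq1/2$.

If $\sum r/W(r)=\infty$, then $\tilde f_+\to\infty$, and the chain is recurrent. Suppose that the series converges. Then $f_-(\infty)-f_-(u)\geq cuf'_-(u)$, which dominates the correction terms for large $u$. So we may assume that $g=f_-(\infty)-\tilde f_-$ is positive. As $g\to0$, the chain is transient. This proves the first test.

If $\alpha>0$, the second test follows from Lemma \ref{lem:null}. So let $\alpha=0$, in which case $f_\pm(u)\asymp u^2/W(u)$. For $f(u)=u$, Lemma \ref{lem:expand} gives $P\tilde f(z)-\tilde f(z)\leq-c/|z|$ for large $|z|$, and again we may assume that $\tilde f\geq0$. Choose a set $E=\{|z|\leq r_0\}$ outside which this inequality and \eqref{eq:pm} hold. Let $T$ be the hitting time of $E$, and let $\tau_r$ be the first time at which $Y\geq r$.

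Optional stopping for $\tilde f$ gives $\Exp_z\sum_{j<T}1/Y_j\leq C|z|$. So, from any starting point with height in $[r,2r)$, the expected time spent at such heights before $T$ is at most $Cr^2$. Optional stopping for $\tilde f_+$ gives $\Pr_z[\tau_r<T]\leq C\tilde f_+(z)W(r)/r^2$. Summing over dyadic $r$, we obtain
\[ \Exp_zT\leq C\tilde f_+(z)\sum_lW(2^l). \]
Now $\sum_lW(2^l)$ converges if and only if $\sum_rW(r)/r$ does. Since $P\tilde f_+$ is finite on $E$, convergence implies that the mean return time to $E$ is finite, and so the chain is positive-recurrent.

Conversely, suppose that the chain is positive-recurrent. Choose $z$ with $\tilde f_-(z)\geq1+\max_E\tilde f_-$. Then $\Exp_zT<\infty$. Stop the submartingale $\tilde f_-(\xi_j)$ at $T\wedge\tau_r$. The event $Y_{\tau_r}>2r$ requires a jump larger than $r$, so for large $r$ and small $\eps$,
\[ 1\leq Cf_-(2r)\Pr_z[\tau_r<T]+Cr^{2+\eps-p}\,\Exp_zT . \]
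Hence $\Pr_z[\tau_r<T]\geq cW(r)/r^2$ for large $r$. By Lemma \ref{lem:disp}, the chain started at height at least $r$ needs time at least $c_1r^2$ to reach $E$, with probability at least $1/2$. Thus $4^l\,\Pr_z[T\geq c_14^l]\geq cW(2^l)$ for large $l$. The left-hand side is summable, since $\Exp_zT<\infty$, so $\sum_lW(2^l)<\infty$.
\end{proof}

\subsection{Weak and local convergence}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The first statement is Lemma \ref{lem:fclt}. For the second, fix $j$. By \aQ{} and Lemma \ref{lem:disp}, $\Pr_{y,i}[\eta_j=k]\to q^j(i,k)$ as $y\to\infty$. Also $X_{n-j}\to\infty$ and $(X_n-X_{n-j})/\sqrt n\to0$ in probability, and $F_{\alpha,\theta}$ is continuous. Conditioning at time $n-j$, we get
\[ \limsup_{n\to\infty}\bigl|\Pr_z[X_n\leq x\sqrt n,\ \eta_n=k]-\pi(k)F_{\alpha,\theta}(x)\bigr|\leq\max_i|q^j(i,k)-\pi(k)|. \]
Now let $j\to\infty$.
\end{proof}

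\begin{proof}[Proof of Theorem \ref{thm:llt}]
Let $m$ be any invariant measure, and write $R=\sqrt n$. Consider any sequence of admissible triples $(n,z_n,w_n)$ with $n\to\infty$, $|z_n|/R\to u$ and $|w_n|/R\to v$. Define
\[ \psi_n(j,z)=\frac{M(R)P^j(z,w_n)}{d\,m(w_n)}. \]
As $\Phi_1$ is continuous and positive, it suffices to show that $\psi_n(n,z_n)\to\Phi_1(u,v)$ along a subsequence. Call $(j,z)$ admissible if $(j,z,w_n)$ is.

\emph{Step 1: compactness.} Fix $t_1\in(0,1)$. By Lemma \ref{lem:sup}, the values $\psi_n(j,z)$ with $t_1n/3\leq j\leq n$ are uniformly bounded. Let $(j,z)$ and $(j',z')$ be admissible, with $t_1n\leq j\leq j'\leq n$, and put $s=\lfloor j/2\rfloor$. Then
\[ |\psi_n(j,z)-\psi_n(j',z')|\leq\|P^s(z,\cdot)-P^{s+j'-j}(z',\cdot)\|\,\sup_{z''}\psi_n(j-s,z''). \]
By Lemma \ref{lem:tv}, the $\psi_n$ are thus asymptotically equicontinuous on admissible pairs, in the coordinates $(j/n,|z|/R)$. In these coordinates the admissible pairs become dense. By the Arzel\`a--Ascoli argument, there are a subsequence and a continuous function $\psi\geq0$ on $(0,1]\times[0,\infty)$ such that
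\[ \psi_n(j,z)-\psi(j/n,|z|/R)\to0, \]
uniformly over admissible pairs whose coordinates lie in any given compact set. We must show that $\psi(1,u)=\Phi_1(u,v)$.

For $t\in(0,1)$ and $j=\lfloor tn\rfloor$, we have $\psi_n(n,z_n)=\Exp_{z_n}\psi_n(j,\xi_{n-j})$. The pair $(j,\xi_{n-j})$ is admissible, and $\psi_n(j,\cdot)$ is uniformly bounded. So Lemma \ref{lem:fclt} gives
\begin{equation}\label{eq:ck}
\psi(1,u)=\int\Phi_{1-t}(u,u')\psi(t,u')\mu(\mathrm du').
\end{equation}

\emph{Step 2: concentration at small times.} Since $m$ is invariant, $z\mapsto m(z)P^j(z,w_n)/m(w_n)$ is a probability measure for each $j$. For $0<\delta<1/4$, average these measures over $j\in(\delta n,2\delta n]$, and let $\nu_{n,\delta}$ be the law of $|z|/R$ under the average. Each $z$ is admissible for exactly one in every $d$ consecutive values of $j$. So by Lemma \ref{lem:rv} and Step 1, $\nu_{n,\delta}$ converges vaguely on $[0,\infty)$ to
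\[ \nu_\delta(\mathrm du')=\Bigl(\frac1\delta\int_\delta^{2\delta}\psi(t,u')\ud t\Bigr)\mu(\mathrm du'). \]
We claim that, for each $\eps>0$,
\begin{equation}\label{eq:conc}
\lim_{\delta\to0}\limsup_{n\to\infty}\nu_{n,\delta}\{u':|u'-v|>\eps\}=0 .
\end{equation}
Put $R'=\sqrt\delta R$ and $E=\{z:\bigl||z|/R-v\bigr|>\eps\}$. For large $n$, the measure in \eqref{eq:conc} is at most
\begin{equation}\label{eq:conc2}
\frac C{\delta n\,m(w_n)}\sum_{z\in E}m(z)G_{R'}(z,w_n).
\end{equation}
Here and in the rest of this step, constants do not depend on $\delta$.

Suppose that $v=0$ and $\sqrt\delta\leq\eps$. For large $n$ we have $|w_n|\leq R'$. By Lemmas \ref{lem:green} and \ref{lem:potter} at scale $R'$, the quantity \eqref{eq:conc2} is at most
\[ \frac C{M(R')}\sum_{|z|>\eps R}m(z)(R'/|z|)^p\leq C(\sqrt\delta/\eps)^{p-\kappa}. \]

Suppose instead that $v>0$. Then Lemma \ref{lem:green} gives
\[ G_{R'}(w_n,w_n)\leq G_R(w_n,w_n)\leq C_v\,n\,m(w_n)/M(R). \]
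For $z\in E$ and large $n$, Lemma \ref{lem:disp} gives
\[ h_{R'}(z,w_n)\leq C\Bigl(\frac{R'}{\bigl||z|-|w_n|\bigr|}\Bigr)^p\leq C_{v,\eps}\,\delta^{p/2}(1+|z|/R)^{-p}. \]
By Lemma \ref{lem:potter}, the quantity \eqref{eq:conc2} is then at most $C_{v,\eps}\delta^{p/2-1}$. This proves \eqref{eq:conc} in both cases.

\emph{Step 3: identification.} Each $\nu_\delta$ has mass at most $1$, and by \eqref{eq:conc} its mass on $\{|u'-v|\leq\eps\}$ tends to $1$ as $\delta\to0$. The function $(t,u')\mapsto\Phi_{1-t}(u,u')$ is bounded and continuous on $[0,\frac12]\times[0,\infty)$. Averaging \eqref{eq:ck} over $t\in[\delta,2\delta]$ and letting $\delta\to0$, we obtain $\psi(1,u)=\Phi_1(u,v)$.
\end{proof}

\subsection{Asymptotics of the invariant measure}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Part (i) is contained in Lemma \ref{lem:rv}.

(ii) Fix a smooth non-zero $\phi\geq0$ supported in $[1,2]$, and let $N(R)=\sum_zm(z)\phi(|z|/R)$. By Lemma \ref{lem:rv}, $N(R)\sim M(R)\int\phi\ud\mu$. Let $R=2^l$ be large, and put $\beta=2\alpha(R)$. Define an even function $F$, vanishing on $[4,\infty)$ and constant on $[0,1]$, by
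\[ F'(u)=u^{1-\beta}\int_0^uv^{\beta-1}\bigl(\phi(v/2)-2^\beta\phi(v)\bigr)\ud v\qquad(u>0). \]
The hypotheses of Lemma \ref{lem:scaled} hold uniformly in $l$. With $u=|z|/R$,
\[ L_xF(u)=\tfrac12\sigma^2(R)\bigl(\phi(u/2)-2^\beta\phi(u)\bigr)+O(\Omega_l)\1\{1\leq u\leq4\}. \]
Applying \eqref{eq:flux} to $F_R$ gives $N(2R)=2^\beta N(R)(1+O(\eps_l))$, where
\[ \eps_l=\Omega_l+\frac1{M(R)}\sum_zm(z)\omega(x)(1+|z|/R)^{-\kappa}\leq C\sum_{j\geq0}\Omega_j2^{-c|j-l|}. \]
For the inequality, split the sum over $z$ into dyadic blocks, and use Potter's bounds for $M$ together with $0<2\alpha<\kappa$. Hence $\sum_l\eps_l<\infty$. Also $W(2R)=2^\beta W(R)(1+O(\Omega_l))$. So $N(2^l)/W(2^l)$, and with it $M(2^l)/W(2^l)$, converges to a limit in $(0,\infty)$. As $M/W$ is slowly varying, (ii) follows from the uniform convergence theorem.

(iii) We proved Theorem \ref{thm:llt} for an arbitrary invariant measure. It shows that $m(w)/m(w')$ is the limit of $P^n(z,w)/P^{n'}(z,w')$ along admissible triples with $|n-n'|<d$. This gives uniqueness.

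For the local estimates we use a discrete Tanaka formula. For $t\in\R$, let
\[ \lambda_t(z)=\Exp_z(Y_1-t)^+\ \text{ if }|z|<t,\qquad \lambda_t(z)=\Exp_z(t-Y_1)^+\ \text{ if }|z|\geq t. \]
Then $\int_\R\lambda_t(z)\ud t=s_i^2(x)/2$ and $\lambda_t(z)\leq C(1+\bigl||z|-t\bigr|)^{1-p}$. Also $\lambda_t(z)\leq Ct|z|^{-p}$ when $|z|>2t>0$. We claim that
\begin{equation}\label{eq:tanaka}
\sum_zm(z)\lambda_t(z)\sim\alpha\sigma^2M(t)/t\quad\text{as }t\to\infty.
\end{equation}
Let $\chi$ be smooth, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,\infty)$. Put $J(u)=\int_{u\wedge1}^1\chi(s)\ud s$ and $g(z)=tJ(|z|/t)$. The function $J(u)-(1-u)^+$ is smooth and vanishes for $u\geq\frac23$. Treat the term $(t-|z|)^+$ of $g$ exactly, and the rest by Taylor's formula. With $u=|z|/t$, and right derivatives at $u=1$, this gives
\[ (Pg-g)(z)=\lambda_t(z)+J'(u)\Exp_z\Delta+\frac{J''(u)}{2t}\Exp_z\Delta^2+O\bigl(t^{-1-\delta_0}(1+u)^{-\kappa}\bigr). \]
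Here $J'$ and $J''$ vanish outside $[\frac13,1)$. By \eqref{eq:flux} and Lemmas \ref{lem:potter} and \ref{lem:rv},
\[ \frac t{M(t)}\sum_zm(z)\lambda_t(z)\to-\int_0^1LJ\ud\mu=-\alpha\sigma^2\bigl[u^{2\alpha-1}J'(u)\bigr]_{0+}^{1-}=\alpha\sigma^2, \]
which is \eqref{eq:tanaka}.

Choose a line $i$ with $s_i^2>0$. For a large constant $K$, every sufficiently high $z$ on this line has $\int_{|z|-K}^{|z|+K}\lambda_t(z)\ud t\geq c$. Integrating \eqref{eq:tanaka} over this interval gives $m(z)\leq CM(|z|)/|z|$. By \eqref{eq:U}, the values of $m$ at states a bounded distance apart are comparable, so this upper bound holds on all lines. Now split a sum over $z$ at heights $t/2$ and $2t$, and use the upper bound, the bounds on $\lambda_t$, and Lemma \ref{lem:potter}. For any $K\geq1$, we get
\begin{equation}\label{eq:tail}
\sum_{||z|-t|>K}m(z)\lambda_t(z)\leq(CK^{2-p}+o(1))M(t)/t .
\end{equation}
Take $K$ large and $t=|w|$. Then \eqref{eq:tanaka}, \eqref{eq:tail} and comparability give $m(w)\geq cM(|w|)/|w|$.

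Finally, assume \aH. For the limiting chain on $\Z\times S$, the height increments have mean zero, by uniform integrability. Its positions at successive visits to one line therefore form a mean-zero random walk, so the chain is recurrent. Hence each of its subinvariant measures is a multiple of its invariant measure $(h,j)\mapsto\pi(j)$.

From any sequence $y\to\infty$, we can extract a subsequence along which $y\,m(y+h,j)/M(y)$ converges for all $(h,j)$. By Fatou's lemma the limit is subinvariant for the limiting chain, so it equals $C_0\pi(j)$ for some $C_0$. Integrate \eqref{eq:tanaka} over $t\in[y,y+1]$, and pass to the limit using \eqref{eq:tail}. Writing $\bar\lambda$ for the analogue of $\lambda$ for the limiting chain, translation invariance gives
\[ \alpha\sigma^2=C_0\sum_j\pi(j)\sum_{h\in\Z}\int_0^1\bar\lambda_s(h,j)\ud s=C_0\sum_j\pi(j)\int_\R\bar\lambda_s(0,j)\ud s=\frac{C_0\sigma^2}2 . \]
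So $C_0=2\alpha$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\Phi_1(0,v)=\theta^{-\alpha}\re^{-v^2/\theta}/\Gamma(\alpha+1)$. So (i) and (ii) follow from Theorems \ref{thm:measure} and \ref{thm:llt} and the regular variation of $M$. For (iii), the last visit to $z$ occurs at time $n$ with probability $P^n(z,z)\Pr_z[\xi_j\neq z\text{ for all }j\geq1]$, and (i) applies.
\end{proof}

\appendix
\section{Proof of the coupling lemma}
\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:meet}]
We prove the two statements together. Let $\xi$ start at $z$. Let $\xi'$ be either the constant process $z'$, or an independent copy of the chain started at $z'$ in the class of $z$. Put $Y'_j=|\xi'_j|$ and $D_j=Y_j-Y'_j$, and let $T$ be the first time at which $\xi_j=\xi'_j$.

The heights in each class have bounded gaps. So by \aU{} there is $\ell_0$ such that, from any starting point, $Y_{\ell_0}$ takes each of two values at least $1$ apart with probability bounded below. Its variance is therefore bounded below. Also $|\Exp_w[Y_{\ell_0}-Y_0]|\leq C/|w|$ for all $w$, by Lemma \ref{lem:disp} and the bound on the one-step drift. Hence, when $Y_j\wedge Y'_j\geq r/2$, the increment $\zeta=D_{j+\ell_0}-D_j$ satisfies, conditionally on the past,
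\[ \Exp|\zeta|^p\leq C,\qquad \Exp\zeta^2\geq c,\qquad |\Exp\zeta|\leq C/r. \]
Suppose that $|D_j|=a\geq1$. Apply Taylor's formula on $\{|\zeta|\leq a/2\}$ and the $p$th moment bound on its complement, to obtain
\[ \Exp|D_j+\zeta|^{1/2}-a^{1/2}\leq Ca^{-1/2}r^{-1}-ca^{-3/2}+Ca^{1/2-p}. \]
Since $p>2$, there are constants $K$ and $\rho_1\in(0,1)$ such that the right-hand side is at most $-cr^{-3/2}$ for $K\leq a\leq\rho_1r$.

Next, there are $\ell_1$ and $\eps_1>0$ such that, if $|D_j|<K$, then $T\leq j+\ell_1$ with conditional probability at least $\eps_1$. For constant $\xi'$ this is \eqref{eq:U}. For an independent copy it follows from \aU, as the two chains are always in the same class.

Define $t_0=0$. Let $t_{l+1}=t_l+\ell_0$ if $|D_{t_l}|\geq K$, and $t_{l+1}=t_l+\ell_1$ otherwise. Put
\[ Z_l=(C_1+|D_{t_l}|^{1/2})\1\{T>t_l\}. \]
If the constant $C_1$ is large enough, then on $\{T>t_l,\ |D_{t_l}|<K\}$ the conditional mean of $Z_{l+1}-Z_l$ is at most $-\eps_1C_1+C\leq-1$.

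Let $N$ be the first $l$ for which $T\leq t_l$, or $|D_{t_l}|>\rho_1r$, or $Y_{t_l}\wedge Y'_{t_l}<r/2$. We have shown that, for $l<N$, the conditional mean of $Z_{l+1}-Z_l$ is at most $-cr^{-3/2}$. Also $Z_0\leq2(\rho r)^{1/2}$ once $r\geq r_0(\rho)$. Optional stopping gives
\[ \Exp t_N\leq C\rho^{1/2}r^2,\qquad \Pr[T>t_N,\ |D_{t_N}|>\rho_1r]\leq2(\rho/\rho_1)^{1/2}. \]
For $s\in(0,1)$, Lemma \ref{lem:disp} shows that one of the two heights falls below $r/2$ by time $sr^2$ with probability at most $Cs^{p/2}$. Therefore
\[ \Pr[T>r^2]\leq C\rho^{1/2}/s+2(\rho/\rho_1)^{1/2}+Cs^{p/2}. \]
Choosing first $s$ and then $\rho$ small makes this less than $\eps$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{alexander} K.S. Alexander, Excursions and local limit theorems for Bessel-like random walks, \emph{Electron. J. Probab.} \textbf{16} (2011) 1--44.
\bibitem{bauman} P. Bauman, Positive solutions of elliptic equations in nondivergence form and their adjoints, \emph{Ark. Mat.} \textbf{22} (1984) 153--173.
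\bibitem{bk} J. Bertoin and I. Kortchemski, Self-similar scaling limits of Markov chains on the positive integers, \emph{Ann. Probab.} \textbf{44} (2016) 2556--2595.
\bibitem{bgt} N.H. Bingham, C.M. Goldie and J.L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{cmw} C. da Costa, M.V. Menshikov and A.R. Wade, Stochastic billiards with Markovian reflections in generalized parabolic domains, arXiv:2107.13976.
\bibitem{ch} D.A. Croydon and B.M. Hambly, Local limit theorems for sequences of simple random walks on graphs, \emph{Potential Anal.} \textbf{29} (2008) 351--389.
\bibitem{dkw} D. Denisov, D. Korshunov and V. Wachtel, \emph{Markov Chains with Asymptotically Zero Drift: Lamperti's Problem}, Cambridge University Press, 2025.
\bibitem{dg} D. Dolgopyat and I. Goldsheid, Constructive approach to limit theorems for recurrent diffusive random walks on a strip, arXiv:2008.11072.
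\bibitem{epw} A. Elvey Price, M. Peign\'e and V. Wachtel, Local limit theorem for the Kemperman's oscillating walk, arXiv:2611.30318.
\bibitem{fmm} G. Fayolle, V.A. Malyshev and M.V. Menshikov, \emph{Topics in the Constructive Theory of Countable Markov Chains}, Cambridge University Press, 1995.
\bibitem{gw} N. Georgiou and A.R. Wade, Non-homogeneous random walks on a semi-infinite strip, \emph{Stochastic Process. Appl.} \textbf{124} (2014) 3179--3205.
\bibitem{harris} T.E. Harris, Transient Markov chains with stationary measures, \emph{Proc. Amer. Math. Soc.} \textbf{8} (1957) 937--942.
\bibitem{lamp1} J. Lamperti, Criteria for the recurrence or transience of stochastic process I, \emph{J. Math. Anal. Appl.} \textbf{1} (1960) 314--330.
\bibitem{lamp2} J. Lamperti, A new class of probability limit theorems, \emph{J. Math. Mech.} \textbf{11} (1962) 749--772.
\bibitem{lamp3} J. Lamperti, Criteria for stochastic processes II: passage-time moments, \emph{J. Math. Anal. Appl.} \textbf{7} (1963) 127--145.
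\bibitem{lr} T. Lindvall and L.C.G. Rogers, Coupling of multidimensional diffusions by reflection, \emph{Ann. Probab.} \textbf{14} (1986) 860--872.
\bibitem{lmw} C.H. Lo, M.V. Menshikov and A.R. Wade, Strong transience for one-dimensional Markov chains with asymptotically zero drifts, \emph{Stochastic Process. Appl.} \textbf{170} (2024) 104260; arXiv:2208.12955.
\bibitem{lw} C.H. Lo and A.R. Wade, Non-homogeneous random walks on a half strip with generalized Lamperti drifts, \emph{Markov Process. Related Fields} \textbf{23} (2017) 125--146; arXiv:1512.04242.
\bibitem{mai} M.V. Menshikov, I.M. Asymont and R. Iasnogorodskii, Markov processes with asymptotically zero drifts, \emph{Probl. Inf. Transm.} \textbf{31} (1995) 248--261.
\bibitem{ry} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.
\bibitem{rosenkrantz} W.A. Rosenkrantz, A local limit theorem for a certain class of random walks, \emph{Ann. Math. Statist.} \textbf{37} (1966) 855--859.
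\end{thebibliography}

\end{document}
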